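# A short proof of the Bahadur–Rao theorem for products of random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buraczewski and Mentemeier proved precise large deviation asymptotics for $\log|A_n\cdots A_1x|$, where the $A_i$ are i.i.d. nonnegative or invertible matrices. We give one self-contained proof covering their three sets of hypotheses. The main difficulty, contraction under the exponentially tilted law, is reduced to one application of the Cauchy–Schwarz inequality at a maximum point. No theorem on products of random matrices is quoted, and their moment assumption involving $\min_x|Ax|$ is not needed.

## 1. The theorem

Fix any norm $|\cdot|$ on $\mathbb R^d$, with operator norm $\|\cdot\|$. Let $A,A_1,A_2,\dots$ be i.i.d. matrices with law $\mu$, and put $\Pi_n=A_n\cdots A_1$. The law $\mu$ lives either on the invertible matrices or on the *allowable* matrices (nonnegative, with no zero row or column). Its support is taken in that space and generates a semigroup $\Gamma$. The three hypotheses of [BM] are:

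- **(C)** The matrices are allowable, and $\Gamma$ contains a matrix with all entries positive.
- **(i-p)** The matrices are invertible, and $\Gamma$ preserves no finite union of nonzero proper subspaces. Moreover $\Gamma$ contains a *proximal* matrix, one with an algebraically simple eigenvalue strictly larger in modulus than all the others.
- **(id)** The matrices are invertible. For every unit vector $x$ and nonempty open subset $U$ of the unit sphere, $\mathbb P(\Pi_nx/|\Pi_nx|\in U)>0$ for some $n$. For some $n_0$, the law of $\Pi_{n_0}$ dominates a positive multiple of Lebesgue measure on a ball.

Since proximality is an open condition, (i-p) is unchanged if $\Gamma$ is replaced by its closure.

Let $\mathcal S$ be the set of directions of nonnegative vectors under (C), and the whole projective space otherwise. We represent directions by unit vectors and write
$$g\cdot x=gx/|gx|,\qquad X_n^x=\Pi_n\cdot x,\qquad S_n^x=\log|\Pi_nx|.$$
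Let $V(\Gamma)\subset\mathcal S$ be the closure of the set of dominant eigendirections of the positive elements of $\Gamma$ under (C), and of its proximal elements otherwise. Let $\mathbb T$ be the unit circle. Call $\mu$ *arithmetic* if there are a real $t\ne0$, a number $\omega\in\mathbb T$ and a function $v:\mathcal S\to\mathbb T$ such that
$$|gx|^{it}\,v(g\cdot x)=\omega\,v(x)\tag{A}$$
for all $g\in\operatorname{supp}\mu$ and $x\in V(\Gamma)$. Finally, set
$$I_\mu=\{s\ge0:\mathbb E\|A\|^s<\infty\},\qquad k(s)=\lim_n(\mathbb E\|\Pi_n\|^s)^{1/n},\qquad \Lambda=\log k.$$

**Theorem.** *Assume (C), (i-p) or (id). Under (C), and under (i-p) when $d=1$, assume also that $\mu$ is not arithmetic. Let $s>0$ be an interior point of $I_\mu$.*

*(a) There is a continuous $r>0$ on $\mathcal S$, unique up to a factor, with $\mathbb E[|Ax|^sr(A\cdot x)]=k(s)r(x)$. For $Y$ depending on $A_1,\dots,A_n$, define the tilted expectation*
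$$\mathbb E^s_x[Y]=\frac{\mathbb E[Y\,|\Pi_nx|^s\,r(X_n^x)]}{k(s)^n\,r(x)},$$
*under which we write $X_n,S_n$ for $X_n^x,S_n^x$. The tilted chain $(X_n)$ has a unique stationary law $\pi_s$.*

*(b) The function $\Lambda$ is analytic near $s$. With $\mathbb E^s=\int\mathbb E_x^s\,\pi_s(dx)$,*
$$q:=\Lambda'(s)=\mathbb E^sS_1,\qquad \sigma^2:=\Lambda''(s)=\lim_n\tfrac1n\mathbb E^s(S_n-nq)^2>0.$$

*(c) Put $\Lambda^*(q)=sq-\Lambda(s)$. For every continuous $\varphi$ on $\mathcal S$, uniformly in $x\in\mathcal S$ and $y\in\mathbb R$,*
$$s\sigma\sqrt{2\pi n}\;e^{n\Lambda^*(q)+sy}\,\mathbb E\big[(r\varphi)(X_n^x)\mathbf 1_{\{S_n^x\ge nq+y\}}\big]=r(x)\,\pi_s(\varphi)\,e^{-y^2/(2\sigma^2n)}+o(1).\tag{1}$$

Taking $\varphi=1$ and $y=0$ gives the main theorem of [BM], Theorem 3.1. Uniformity in $y$ gives their refinement, Theorem 9.1. Taking $\varphi=1/r$ gives the exact asymptotics of $\mathbb P(S_n^x\ge nq)$. We do not use their additional assumption
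$$\mathbb E\big[\|A\|^{s+\varepsilon}\iota(A)^{-\varepsilon}\big]<\infty,\qquad \iota(g)=\min_{x\in\mathcal S}|gx|.\tag{2}$$

**Remark on the hypotheses.** In [BM, Definition 2.5(1)], relation (A) is printed with $g\in\Gamma$. The version with $g\in\operatorname{supp}\mu$ is the one their proof uses; see their Definition 2.5(2) and Lemma 2.6. Also, (i-p) is vacuous for $d=1$, so non-arithmeticity has to be assumed there. Both readings are necessary. If $d=1$ and $\log A$ takes the two values $1$ and $\sqrt2$, the literal hypotheses hold, but $S_n$ is an affine image of a binomial variable and the conclusion fails.

## 2. Earlier work and what is new

The scalar theorem is due to Bahadur and Rao [BR]. Le Page [L] treated invertible matrices for small $s$. For general $s$ under (i-p), Guivarc'h and Le Page [GL] proved a spectral gap for the transfer operator. Their proof uses a kernel-valued martingale to show that the top Lyapunov exponent of the tilted process is simple. Guivarc'h [G] obtained a version of (1) for compactly supported test functions. Buraczewski and Mentemeier [BM] proved their theorem through a third-order Edgeworth expansion.

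The strongest earlier result I know is that of Xiao, Grama and Liu [XGL]. They replace the Edgeworth expansion by smoothing and a saddle-point argument, while assuming (2) and quoting the earlier spectral theory. They allow target functions. They also obtain Petrov-type expansions and results for small negative $s$, which are not reproved here.

Hautecœur [H], following [BHP], proved quasi-compactness for irreducible, contracting, possibly singular matrices, using only moments of $\|A\|$. That proof constructs the tilted measure on path space and applies the Ionescu-Tulcea–Marinescu theorem. The recent limit theorems of Barrientos and Malicet [BaM] drop irreducibility but concern deviations near the mean.

**The main new step is the proof of Proposition 5.** We construct an eigenfunction $r$ for $A$ and, by the same lemma, an eigenfunction $w$ for $\wedge^2A$. Looking at a maximum point of
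$$w(x\wedge y)\big/\sqrt{r(x)r(y)}$$
then gives exponential contraction in all three cases at once. I do not know of an earlier occurrence of this argument. The table compares the complete proofs.

| Step | In [BM], [XGL] and their sources | Here |
|---|---|---|
| Eigenfunction | A separate theorem for each hypothesis | One weak limit |
| Contraction | Cross-ratio metric for (C), tilted Lyapunov exponents for (i-p), Doeblin's condition for (id) | Cauchy–Schwarz at a maximum |
| Spectrum | Quasi-compactness theorem and a separate convergence theorem | Arzelà–Ascoli and a maximum principle |
| Aperiodicity under (i-p) | Quoted from [GU] | Lemma 3 |
| $\sigma>0$ | Poisson equation and a coboundary argument | $\cos u\ge1-u^2/2$ |
| Asymptotics | Edgeworth expansion or saddle point | One convolution and monotonicity |

Several ideas are borrowed. We keep the Nagaev–Guivarc'h idea of perturbing an eigenvalue on a Hölder space. Lemma 4 is Patterson's construction [P]. Inequality (8), which is what makes (2) unnecessary, is from [BHP, H] and is reproved below. Maximum principles for peripheral eigenfunctions are classical. The final monotonicity argument comes from the usual proof of the Wiener–Ikehara theorem.

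Beyond basic analysis, we use only Perron's theorem and elementary spectral theory of bounded operators. Constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line. They never depend on $n$ or $x$.

## 3. Three facts about the semigroup

**Lemma 1.** *Condition (id) implies (i-p). If $d=1$, it also implies non-arithmeticity.*

*Proof.* Orbits of $\Gamma$ are dense in the sphere, so no finite union of nonzero proper subspaces is preserved.

The closure $\overline\Gamma$ in $GL_d(\mathbb R)$ has nonempty interior. Matrices whose eigenvalues all have arguments in $\pi\mathbb Q$ are dense, as one sees by perturbing the rotation angles in the real Jordan form. Choose such a matrix in the interior of $\overline\Gamma$. Some power of it has real spectrum, and this power is again an interior point. Triangularize it and slightly enlarge one diagonal entry of maximal modulus. This gives a proximal element of $\overline\Gamma$, so $\Gamma$ contains one too.

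If $d=1$, relation (A) would confine $\Pi_{n_0}$ to a countable set, contrary to (id). ∎

So we assume (C) or (i-p) from now on. Under (id), [BM] use the sphere as state space, but this makes no difference. Our $r$ lifts to the sphere, and any stationary law there projects to $\pi_s$. Any other positive continuous eigenfunction for $k(s)$ is proportional to the lift, because their ratio is maximal on a closed invariant set and orbits are dense.

Fix $a\in\Gamma$, positive under (C) and proximal under (i-p), with dominant eigenvalue $\lambda_a$. There are a unit vector $p$ and a linear form $f$ such that
$$\lambda_a^{-n}a^nx\to f(x)\,p\quad(x\in\mathbb R^d),\qquad f(p)=1,\qquad f\circ a=\lambda_af.$$
Under (C) this is Perron's theorem, and $p$ and $f$ have positive coordinates.

A subset of $\mathcal S$ or $\mathcal S^2$ is *invariant* if every $g\in\operatorname{supp}\mu$ maps it into itself. On $\mathcal S^2$ the action is diagonal.

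**Lemma 2.** *For all $x,y\in\mathcal S$ there is $h\in\Gamma$ with $f(hx)f(hy)\ne0$. Consequently, every nonempty closed invariant subset of $\mathcal S^2$ contains $(p,p)$, and every nonempty closed invariant subset of $\mathcal S$ contains $V(\Gamma)$.*

*Proof.* Under (C), any $h$ works. Under (i-p), consider the quadratic forms $\phi\mapsto\phi(hx)\phi(hy)$, $h\in\Gamma$, on the dual of $\mathbb R^d$. Let $L$ be their span and $Z$ their common zero set. Finitely many of them span $L$, so $Z$ is a finite union of proper subspaces.

For $g\in\Gamma$, the substitution $\phi\mapsto\phi\circ g$ maps $L$ injectively into itself, hence onto itself. It therefore maps $Z$ onto $Z$ and permutes the maximal subspaces of $Z$. So $g$ permutes their annihilators. By (i-p) this forces $Z=\{0\}$. Thus $f\notin Z$, which is the first claim.

For such an $h$ we have $(a^nh\cdot x,a^nh\cdot y)\to(p,p)$. The remaining claims follow, since $a$ was arbitrary. ∎

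**Lemma 3.** *Let $W\subset\mathcal S$ be nonempty, closed and invariant, and let $t\neq0$, $\omega\in\mathbb T$. No continuous $v:W\to\mathbb T$ satisfies (A) for all $g\in\operatorname{supp}\mu$ and $x\in W$.*

*Proof.* If $\mu$ is non-arithmetic, this holds because $W\supset V(\Gamma)$. It remains to treat (i-p) with $d\ge2$.

Suppose $v$ exists, and normalize it by $v(p)=1$. Put $F(x)=|x|^{it}v(x/|x|)$ for vectors with direction in $W$. By (A), $F(hx)/F(hp)=F(x)$ for all $h\in\Gamma$. Replacing $h$ by $a^nh$ and letting $n\to\infty$ gives
$$F(x)=\left|\frac{f(hx)}{f(hp)}\right|^{it}\qquad\text{whenever }f(hx)f(hp)\ne0.\tag{3}$$
By Lemma 2, the forms $(f\circ h)/f(hp)$ with $f(hp)\ne0$ have no common zero except $0$. Choose a basis $\phi_1,\dots,\phi_d$ of the dual space among them. Note that $\phi_j(p)=1$, and that $h=a$ gives the form $f$ itself.

Let $x\in W$ with $f(x)\ne0$, and put $x_n=a^nx/f(a^nx)$, so that $x_n\to p$. For large $n$, (3) gives
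$$|\phi_j(x_n)|^{it}=F(x_n)=|f(x_n)|^{it}=1.$$
Since $\phi_j(x_n)\to1$ and $t\ne0$, eventually $\phi_j(x_n)=1$ for all $j$, that is, $x_n=p$. As $a$ is invertible, $x=p$ in $\mathcal S$.

So $p$ is the only point of $W$ outside $\ker f$. By Lemma 2, any two points of $W$ are then sent to $p$ by the same invertible matrix. Hence $W=\{p\}$ is an invariant line, contradicting (i-p). ∎

## 4. Eigenfunctions and contraction

**Lemma 4.** *Let $B,B_1,B_2,\dots$ be i.i.d. endomorphisms of a finite-dimensional normed space. Let $\tau>0$ with $0<\mathbb E\|B\|^\tau<\infty$. Put $H_n=B_n\cdots B_1$ and $\kappa=\lim(\mathbb E\|H_n\|^\tau)^{1/n}$. There is a probability measure $m$ on $\{g:\|g\|=1\}$ such that*
$$w(\xi)=\int|g\xi|^\tau\,m(dg)\qquad\text{satisfies}\qquad \mathbb E\,w(B\xi)=\kappa\,w(\xi).$$
*The zero set of $w$ is a proper subspace. If $B$ is a nonnegative matrix, $m$ is carried by nonnegative matrices.*

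*Proof.* By submultiplicativity, $\mathbb E\|H_n\|^\tau\ge\kappa^n$. Hence
$$Z(\beta)=\sum_{n\ge0}\beta^{-n}\,\mathbb E\|H_n\|^\tau$$
is finite for $\beta>\kappa$ and tends to infinity as $\beta\downarrow\kappa$. (If $\kappa=0$, use the term $n=1$.) Define the probability measure
$$m_\beta=\frac1{Z(\beta)}\sum_{n\ge0}\beta^{-n}\,\mathbb E\big[\|H_n\|^\tau\,\delta_{H_n/\|H_n\|};\,H_n\ne0\big].$$
The associated function is $w_\beta(\xi)=Z(\beta)^{-1}\sum_n\beta^{-n}\mathbb E|H_n\xi|^\tau$. Shifting the index gives
$$\mathbb E\,w_\beta(B\xi)=\beta\,w_\beta(\xi)-\beta|\xi|^\tau/Z(\beta).$$
Let $m$ be a weak limit point of $m_\beta$ as $\beta\downarrow\kappa$. Since $w_\beta(\xi)\le|\xi|^\tau$, dominated convergence gives the eigenvalue equation. The zero set of $w$ is $\bigcap_{g\in\operatorname{supp}m}\ker g$. Nonnegativity passes to the limit. ∎

Apply the lemma with $B=A$ and $\tau=s$, and call the resulting function $r$. It is continuous, even and homogeneous of degree $s$, and $\mathbb E\,r(Ax)=k(s)r(x)$. This equation shows that its zero set is an invariant subspace.

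Under (i-p), that subspace is $\{0\}$. Under (C), if it contained some $x\in\mathcal S$, it would contain the strictly positive vector $ax$, which no nonzero nonnegative matrix annihilates. So in both cases $r>0$ on $\mathcal S$, and hence $k(s)>0$.

Multiplying $A$ by a positive constant changes neither the hypotheses nor $r$, $\mathbb E_x^s$, $S_n-nq$, $\sigma$, $\Lambda^*(q)$. **We therefore assume $k(s)=1$.** The coordinate directions $e_j$ lie in $\mathcal S$, and $\|g\|\le C\max_j|ge_j|$. Thus
$$\mathbb E\|\Pi_n\|^s\le C\sum_j\mathbb E\,r(\Pi_ne_j)=C\sum_jr(e_j)\le C.\tag{4}$$

Fix a norm on $\wedge^2\mathbb R^d$, and note that $\|\wedge^2g\|\le C\|g\|^2$.

**Proposition 5.** *There is $\theta<1$ such that*
$$\mathbb E\|\wedge^2\Pi_n\|^{s/2}\le C\theta^n.\tag{5}$$

*Proof.* Suppose the growth rate $\kappa$ of the left side is at least $1$. Lemma 4, with $B=\wedge^2A$ and $\tau=s/2$, gives a function $w$ with $w(x\wedge y)\le\mathbb E\,w(Ax\wedge Ay)$. Its zero set is a proper subspace, so some $w(e_i\wedge e_j)$ is positive. Therefore the continuous function
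$$R(x,y)=\frac{w(x\wedge y)}{\sqrt{r(x)r(y)}}$$
has a maximum $M>0$ on $\mathcal S^2$. At a maximum point $(x,y)$, homogeneity and Cauchy–Schwarz give
$$\begin{aligned}
M\sqrt{r(x)r(y)}=w(x\wedge y)&\le\mathbb E\Big[R(A\cdot x,A\cdot y)\sqrt{r(Ax)r(Ay)}\Big]\\
&\le M\,\mathbb E\sqrt{r(Ax)r(Ay)}\ \le\ M\sqrt{r(x)r(y)}.
\end{aligned}$$
Equality holds throughout. So $R(g\cdot x,g\cdot y)=M$ for $\mu$-almost every $g$, and by continuity for every $g\in\operatorname{supp}\mu$. The maximum points thus form a closed invariant set. By Lemma 2 this set contains $(p,p)$. But $R(p,p)=0$, a contradiction. ∎

## 5. The transfer operators

On $\mathcal S$, the quantity $|x\wedge y|$ is comparable to the distance $\min(|x-y|,|x+y|)$. Put $\alpha=\min(1,s/4)$. Let $\mathcal B$ be the Banach algebra of complex $\alpha$-Hölder functions on $\mathcal S$, with norm
$$\|u\|_\alpha=\|u\|_\infty+\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x\wedge y|^\alpha}.$$
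For $\zeta\in\mathbb C$ with small real part, define
$$Q_\zeta u(x)=\frac{\mathbb E\big[|Ax|^{s+\zeta}(ru)(A\cdot x)\big]}{r(x)}.\qquad\text{Then}\qquad Q_\zeta^nu(x)=\mathbb E_x^s\big[e^{\zeta S_n}u(X_n)\big].$$

**Lemma 6.** *The operators $Q_\zeta$ are bounded on $\mathcal B$ and depend holomorphically on $\zeta$ in a strip around the imaginary axis. For real $t$,*
$$\|Q_{it}^nu\|_\alpha\le C(1+|t|)\|u\|_\infty+C\theta^n\|u\|_\alpha.\tag{6}$$

*Proof.* Let $\operatorname{Re}z\ge2\alpha$. For $0\le b\le b'\le1$,
$$|b'^z-b^z|\le|z|\int_b^{b'}\tau^{\alpha-1}d\tau\le\frac{|z|}\alpha(b'-b)^\alpha.$$
By scaling, every matrix $g$ satisfies
$$\big||gx|^z-|gy|^z\big|\le C|z|\,\|g\|^{\operatorname{Re}z}\,|x\wedge y|^\alpha\qquad(x,y\in\mathcal S).\tag{7}$$
Integrating against $m$ shows that $r\in\mathcal B$, and hence $1/r\in\mathcal B$.

For $g\in\Gamma$ put $u_g(x)=|gx|^zu(g\cdot x)$. Given $x,y$, labelled so that $|gy|\le|gx|$, write
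$$u_g(x)-u_g(y)=(|gx|^z-|gy|^z)\,u(g\cdot x)+|gy|^z\big(u(g\cdot x)-u(g\cdot y)\big).$$
Use (7) on the first term. On the second, use $|(g\cdot x)\wedge(g\cdot y)|\le\|\wedge^2g\|\,|x\wedge y|/|gy|^2$. This gives
$$\|u_g\|_\alpha\le C(1+|z|)\|g\|^{\operatorname{Re}z}\|u\|_\infty+\|g\|^{\operatorname{Re}z-2\alpha}\|\wedge^2g\|^\alpha\|u\|_\alpha.\tag{8}$$

Since $s$ is interior to $I_\mu$, (8) shows that $Q_\zeta$ is locally bounded in operator norm on a strip. Each function $\zeta\mapsto Q_\zeta u(x)$ is holomorphic there. Cauchy's estimates, applied to these functions and to their Hölder quotients, give holomorphy in operator norm.

Finally, apply (8) to $ru$ with $g=\Pi_n$ and $z=s+it$, and take expectations. By Hölder's inequality,
$$\mathbb E\big[\|\Pi_n\|^{s-2\alpha}\|\wedge^2\Pi_n\|^\alpha\big]\le\big(\mathbb E\|\Pi_n\|^s\big)^{1-2\alpha/s}\big(\mathbb E\|\wedge^2\Pi_n\|^{s/2}\big)^{2\alpha/s}.$$
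So (4) and (5) yield (6). ∎

**Proposition 7.** *For real $t\ne0$, the spectral radius of $Q_{it}$ on $\mathcal B$ is less than $1$. There is a probability measure $\pi_s$ on $\mathcal S$ such that*
$$\|Q_0^nu-\pi_s(u)\|_\alpha\le C\theta^n\|u\|_\alpha.\tag{9}$$

*Proof.* Let $T$ be either $Q_{it}$ with $t\ne0$, or the operator $Tu=Q_0u-Q_0u(p)$. In the second case $T^nu=Q_0^nu-Q_0^nu(p)$, because $Q_01=1$. In both cases $T$ is bounded for the supremum norm and satisfies (6). In particular its spectral radius is at most $1$.

Suppose the radius equals $1$, and take a spectral value $\omega\in\mathbb T$. A boundary point of the spectrum is an approximate eigenvalue, so there are $u_j$ with $\|u_j\|_\alpha=1$ and $\|Tu_j-\omega u_j\|_\alpha\to0$. By Arzelà–Ascoli we may assume $u_j\to u$ uniformly. Then $Tu=\omega u$. Also $u\neq0$, because for every $n$,
$$1=\lim_j\|T^nu_j\|_\alpha\le C\|u\|_\infty+C\theta^n.$$

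*First case: $T=Q_{it}$.* Normalize $\|u\|_\infty=1$ and let $W=\{|u|=1\}$. For $x\in W$, the point $\omega u(x)\in\mathbb T$ is an average of the points $|gx|^{it}u(g\cdot x)$ of the closed unit disc. The averaging measure is equivalent to $\mu$. So these points equal $\omega u(x)$ for all $g\in\operatorname{supp}\mu$. Thus $W$ is invariant and $u$ satisfies (A) on it, contradicting Lemma 3.

*Second case.* Here $\omega u(p)=Tu(p)=0$, so $u$ is not constant and $D=\max|u(x)-u(y)|>0$. At a maximizing pair,
$$\omega\big(u(x)-u(y)\big)=Q_0u(x)-Q_0u(y)$$
is an average of $u(g\cdot x)-u(h\cdot y)$ under a measure equivalent to $\mu\otimes\mu$. Hence $|u(g\cdot x)-u(h\cdot y)|=D$ for all $g,h\in\operatorname{supp}\mu$. Taking $g=h$ shows that the maximizing pairs form a closed invariant set. It does not contain $(p,p)$, contradicting Lemma 2.

So the spectral radius is less than $1$ in both cases. In the second case, $Q_0^{n+1}-Q_0^n=(Q_0-I)T^n$, so $Q_0^n$ converges exponentially fast in norm. The limit of $Q_0^nu$ is a constant $\pi_s(u)$, because $T^nu\to0$. The functional $\pi_s$ is positive and $\pi_s(1)=1$. As $\mathcal B$ is uniformly dense in $C(\mathcal S)$, it extends to a probability measure. ∎

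## 6. Proof of the theorem

### Part (a)

By (9) and density, $Q_0^nu\to\pi_s(u)$ uniformly for every continuous $u$. Hence $\pi_s$ is the unique stationary law. If $r'$ is another continuous eigenfunction for $k(s)$, then $r'/r$ is fixed by $Q_0$ and so is constant.

### Part (b)

By (9), the spectrum of $Q_0$ consists of the simple eigenvalue $1$ and a subset of a disc $|z|<\theta_0<1$. We use the standard perturbation theorem for a simple isolated eigenvalue [K, Ch. VII, §1.3]. On a disc $|\zeta|\le\eta$ it gives a holomorphic scalar $\lambda(\zeta)$ and a holomorphic rank-one projection $M_\zeta$ with
$$\lambda(0)=1,\qquad M_0u=\pi_s(u),\qquad \|\lambda(\zeta)^{-n}Q_\zeta^n-M_\zeta\|\le C\theta^n.\tag{10}$$
To see this, integrate $z^n(z-Q_\zeta)^{-1}/(2\pi i)$ over a small circle around $1$ and over $|z|=\theta_0$. The Riesz projection $M_\zeta$ of the first circle is close to $M_0$, hence has rank one. That circle therefore contributes $\lambda(\zeta)^nM_\zeta$, and the other contributes $O(\theta_0^n)$.

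For small real $\zeta$, the function $Q_\zeta^n1$ is positive. Its supremum is comparable to $\mathbb E\|\Pi_n\|^{s+\zeta}$, as one sees by evaluating at the $e_j$. Since $M_\zeta1$ is close to $1$, (10) gives $\lambda(\zeta)=k(s+\zeta)$. So $\Lambda$ is analytic near $s$, and
$$\ell(\zeta):=\log\lambda(\zeta)-q\zeta=\tfrac12\sigma^2\zeta^2+O(|\zeta|^3).$$
For fixed $u\in\mathcal B$, uniformly in $x$ and $|\zeta|\le\eta$, (10) now reads
$$\mathbb E_x^s\big[e^{\zeta(S_n-nq)}u(X_n)\big]=e^{n\ell(\zeta)}\big(M_\zeta u(x)+O(\theta^n)\big).\tag{11}$$

Take $u=1$. The last factor is holomorphic in $\zeta$, uniformly bounded, and equal to $1$ at $\zeta=0$. By Cauchy's estimates, its first two derivatives at $0$ are bounded. Differentiating (11) gives, uniformly in $x$,
$$\mathbb E_x^s(S_n-nq)=O(1),\qquad \mathbb E_x^s(S_n-nq)^2=n\sigma^2+O(1).$$
Integrate against $\pi_s$. Stationarity gives $\mathbb E^sS_n=n\,\mathbb E^sS_1$, and both identities in (b) follow.

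If $\sigma^2=0$, then $\mathbb E_x^s\cos\big(t(S_n-nq)\big)\ge1-Ct^2$ for all $n$. For small $t\ne0$ this contradicts $Q_{it}^n1\to0$. Hence $\sigma^2>0$.

### Part (c)

First let $\varphi\in\mathcal B$ be nonnegative, and put $\psi_{n,x}(t)=\mathbb E_x^s[e^{it(S_n-nq)}\varphi(X_n)]$. By (11), for each fixed $t$,
$$\psi_{n,x}(t/\sqrt n)\to\pi_s(\varphi)\,e^{-\sigma^2t^2/2}\quad\text{uniformly in }x.\tag{12}$$
Moreover, for each $t_0>0$ there are $C,c>0$ such that
$$|\psi_{n,x}(t)|\le Ce^{-cnt^2}\qquad(|t|\le t_0).\tag{13}$$
Near $0$ this follows from (11), because $\operatorname{Re}\ell(it)\le-\sigma^2t^2/4$ there. Away from $0$, Proposition 7 and continuity give each point a neighbourhood on which $\|Q_{it}^N\|\le1/2$ for some $N$. Compactness then gives exponential decay uniformly on the rest of $[-t_0,t_0]$.

Define
$$G(y)=G_{n,x}(y)=s\sigma\sqrt{2\pi n}\;\mathbb E_x^s\Big[\varphi(X_n)\,e^{-s(S_n-nq-y)}\,\mathbf 1_{\{S_n-nq\ge y\}}\Big],$$
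and let $\gamma_n(y)=\pi_s(\varphi)e^{-y^2/(2\sigma^2n)}$. The left side of (1) equals $r(x)G(y)$. So we must show that $G-\gamma_n\to0$ uniformly in $x$ and $y$.

By Fubini's theorem, $G$ is integrable and
$$\widehat G(t):=\int e^{ity}G(y)\,dy=\sigma\sqrt{2\pi n}\;\frac{s}{s+it}\,\psi_{n,x}(t).$$
Fix $0<\varepsilon\le1/2$. Let $K$ be a rescaled Fejér kernel: a bounded continuous probability density with $\widehat K$ compactly supported and $\int_{|y|>\varepsilon}K\le\varepsilon$. Fourier inversion gives
$$(K*G)(y)=\frac{\sigma}{\sqrt{2\pi}}\int e^{-ity/\sqrt n}\;\frac{s\,\widehat K(t/\sqrt n)}{s+it/\sqrt n}\;\psi_{n,x}(t/\sqrt n)\,dt.$$
By (13), the integrand is bounded by $Ce^{-ct^2}$. So $K*G$ is uniformly bounded, and (12) with dominated convergence gives
$$\sup_{x,y}\big|(K*G)(y)-\gamma_n(y)\big|\to0.\tag{14}$$

It remains to remove $K$. The function $e^{-sy}G(y)$ is nonnegative and nonincreasing. Splitting the convolution at $\pm\varepsilon$ therefore gives
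$$(1-\varepsilon)e^{-2s\varepsilon}\,G(y)\le(K*G)(y-\varepsilon),\qquad (K*G)(y+\varepsilon)\le e^{2s\varepsilon}G(y)+\varepsilon\sup G.$$
The first inequality with $\varepsilon=1/2$ shows that $G\le C$ for all $n,x,y$. Also $\gamma_n(y\pm\varepsilon)-\gamma_n(y)\to0$ uniformly in $y$. The two inequalities and (14) now give
$$\limsup_{n\to\infty}\;\sup_{x,y}|G_{n,x}(y)-\gamma_n(y)|\le C\varepsilon,$$
with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ proves (1) for nonnegative $\varphi\in\mathcal B$, and by linearity for all $\varphi\in\mathcal B$.

Finally, the bound $G\le C$ for $\varphi=1$ shows that the left side of (1) is at most $C\|\varphi\|_\infty$ in modulus. So (1) extends to every continuous $\varphi$ by uniform approximation. ∎
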